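\documentclass{article}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newcommand{\D}{{\mathrm D}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\Hs}{\dot H}
\newcommand{\la}{\lambda}
\newcommand{\ep}{\epsilon}

\newtheorem{thm}{Theorem}
\newtheorem{coro}[thm]{Corollary}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem{defi}{Definition}
\newtheorem{rem}{Remark}
\newenvironment{prf}{\noindent{\bf Proof} }{\hfill\rule{6pt}{6pt}\par\medskip}

\title{Strichartz Estimates for the Homogeneous Wave Equation with Sharp Angular Regularity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In every dimension $n\ge2$ we determine all $(q,r,p,s)$ for which free waves whose data have $s$ angular derivatives satisfy the Strichartz estimate in $L^q_tL^r_{|x|}L^p_\omega$. No endpoint is left open. In particular, we remove the $\ep$ loss from Sterbenz's estimate, find the optimal angular smoothing, and show that the forbidden estimate $L^4_tL^\infty_x$ for $n=2$ becomes true in $L^4_tL^\infty_{|x|}H^{1/2}_\omega$.
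\end{abstract}

\section{Introduction}

Strichartz estimates are a basic tool in the low regularity theory of nonlinear wave equations. Fang and Wang \cite{FW} described, up to one endpoint, the exponents for which they hold for the free equation, and asked what is gained from spherical symmetry or angular regularity. The endpoint has since been settled in \cite{GLNY}. The known answers to the second question lose angular derivatives or cover only part of the range. We give a necessary and sufficient condition that contains both problems.

Let $n\ge2$ and $\D=\sqrt{-\Delta}$. Write $x=\rho\omega$ with $\omega\in\Sp^{n-1}$, and let $\Omega_{ij}=x_i\partial_j-x_j\partial_i$ and $\Lambda=(1-\sum_{i<j}\Omega_{ij}^2)^{1/2}$. The space $L^r_\rho$ is taken with the measure $\rho^{n-1}\dd\rho$, so that $L^r_\rho L^r_\omega=L^r_x$. Throughout, $2\le q,r\le\infty$, $1\le p\le\infty$ and
\[
\alpha=\frac12-\frac1r,\qquad \beta=\max\Big(0,\frac12-\frac1p\Big),\qquad b=n\alpha-\frac1q .
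\]
Estimates are stated for $\hat f\in C_c^\infty(\R^n\setminus\{0\})$, and extend by density.

\begin{defi}
The triple $(q,r,n)$ is admissible if $2/q\le(n-1)\alpha$, and radial-admissible if $1/q<(n-1)\alpha$.
\end{defi}

The theory without angular derivatives is as follows.

\begin{thm}[known]\label{known}
The estimate
\begin{equation}\label{cls}
\|\e^{it\D}f\|_{L^q_tL^r_x}\lesssim\|f\|_{\Hs^b}
\end{equation}
holds if and only if $(q,r,n)$ is admissible and $(q,r)$ is neither $(\max(2,\frac4{n-1}),\infty)$ nor $(\infty,\infty)$. For radial $f$ it holds whenever $(q,r,n)$ is radial-admissible and $(q,r)\ne(\infty,\infty)$.
\end{thm}

This is \cite[Theorems 3 and 4]{FW}, which build on \cite{GV,KT,KM,St}, together with the failure at $(2,\infty)$ for $n\ge4$ proved by Guo, Li, Nakanishi and Yan \cite{GLNY}. The angular refinements of \eqref{cls} are cases of
\begin{equation}\label{E}
\|\e^{it\D}f\|_{L^q_tL^r_\rho L^p_\omega}\lesssim\|\Lambda^sf\|_{\Hs^b},\qquad s\in\R .
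\end{equation}
\begin{itemize}
\item Let $p=r<\infty$, and let the triple be radial-admissible but not admissible. Sterbenz \cite{St} showed that $s\ge\frac2q-(n-1)\alpha$ is necessary, proved \eqref{E} for larger $s$ when $n\ge4$, and asked about equality. See \cite{FW2,JWY,CL} for all $n\ge2$. Cho, Guo and Lee \cite{CGL} obtained equality when $q\ge r$.
\item For $s=0$, Machihara, Nakamura, Nakanishi and Ozawa \cite{MNNO} proved \eqref{E} at $(q,r,n)=(2,\infty,3)$ for all $p<\infty$. The case $s=0$, $p=2$ is treated in \cite{SSW,JWY}.
\item For $p=2$ one can take $s<0$. Tao \cite{T00} found this angular smoothing for the Schr\"odinger equation. For the wave equation, \cite{GLNY} gives \eqref{E} for $s>-\frac{n-2}2$ when $(q,r)=(2,\infty)$, $n\ge3$, and for $s>\frac1q-\frac12$ when $2<q<r=\infty$, $n=2$.
\end{itemize}

This leaves the question: {\sf for exactly which $(q,r,p,s)$ does \eqref{E} hold?} Put
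\[
s_*=(n-1)(\beta-\alpha)+\max\Big\{0,\ \frac2q-(n-1)\alpha,\ \frac1q-\frac{\alpha+(n-2)\beta}2\Big\}.
\]

\begin{thm}\label{main}
Let $n\ge2$, $2\le q,r\le\infty$, $1\le p\le\infty$ and $s\in\R$. Then \eqref{E} holds if and only if the following three conditions are satisfied.
\begin{enumerate}
\item[(I)] Either $(q,r)=(\infty,2)$, or $(q,r,n)$ is radial-admissible and $(q,r)\ne(\infty,\infty)$.
\item[(II)] $s\ge s_*$.
\item[(III)] $s>s_*$ if $p=\infty$ and one of the following holds:
\begin{enumerate}
\item[(a)] $r=\infty$ and $q\le\max(2,\frac4{n-1})$;
\item[(b)] $(q,r)=(\infty,2)$;
\item[(c)] $n\ge4$ and $(q,r)=(2,\frac{2(n-1)}{n-3})$.
\end{enumerate}
\end{enumerate}
\end{thm}

The first part of Theorem \ref{known} is the case $p=r$, $s=0$. We single out $p=r$ and $p=2$.

\begin{coro}
Let $\frac{n-1}2\alpha<\frac1q<(n-1)\alpha$. Then
\[
\|\e^{it\D}f\|_{L^q_tL^r_x}\lesssim\|\Lambda^{\frac2q-(n-1)\alpha}f\|_{\Hs^b}
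\]
holds if and only if $r<\infty$.
\end{coro}

This answers the question of \cite{St} in the whole range, including $q=2$.

\begin{coro}
Assume (I). Then $\|\Lambda^a\e^{it\D}f\|_{L^q_tL^r_\rho L^2_\omega}\lesssim\|f\|_{\Hs^b}$ if and only if
\[
a\le(n-1)\alpha-\frac1q+\min\Big\{(n-1)\alpha-\frac1q,\ \frac1q,\ \frac\alpha2\Big\}.
\]
In particular, the following estimates hold and their angular exponents are optimal:
\begin{align}
\|\e^{it\D}f\|_{L^4_tL^\infty_\rho H^{1/2}_\omega}&\lesssim\|f\|_{\Hs^{3/4}},&&n=2,\label{two}\\
\|\e^{it\D}f\|_{L^2_tL^\infty_\rho H^{(2n-3)/4}_\omega}&\lesssim\|f\|_{\Hs^{(n-1)/2}},&&n\ge3.\label{high}
\end{align}
\end{coro}

\begin{rem}
By \eqref{two}, the $L^4_tL^\infty_x$ estimate disproved in \cite{FW} misses by no more than the embedding of $H^{1/2}(\Sp^1)$ in $L^\infty$ does. Both \eqref{two} and \eqref{high} gain a quarter of a derivative, and the endpoint, over \cite{GLNY}. For $n=3$, angular smoothing is already studied in \cite{MNNO}, where to our recollection the gain $3/4$ appears together with the upper bound $5/6$. In that case of \eqref{high} we claim only the optimality.
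\end{rem}

\begin{rem}
The exception (c) is the Keel--Tao endpoint. At all other admissible triples with $2<r<\infty$, the theorem gives $p=\infty$ with exactly $(n-1)/r$ angular derivatives, although the corresponding Sobolev embedding on the sphere is false.
\end{rem}

The proof starts from a dispersive estimate for Bessel functions with sharp decay in the order (Lemma \ref{bessel}). In Section 2 it gives sharp estimates on one dyadic shell. We sum these without loss in Section 3 for $p<\infty$, and in Section 4, using bilinear estimates, for $p=\infty$. Section 5 contains the counterexamples. We use Theorem \ref{known} freely.

\section{Estimates on a Dyadic Shell}

From now on $m=n-1$ and
\[
\delta=m\alpha-\frac1q,\qquad \gamma=\alpha+(m-1)\beta,\qquad \kappa=\min\Big(\frac1q,\frac\gamma2\Big).
\]
Radial-admissibility means $\delta>0$, and
\[
b=\alpha+\delta,\qquad s_*=m\beta-\delta-\min(\delta,\kappa).
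\]

The letters $\la,R,L$ denote powers of $2$, with $L\ge1$. Fix $0\le\psi\in C_c^\infty(\frac12,2)$ with $\sum_\la\psi(\cdot/\la)=1$ on $(0,\infty)$. Let $P_\la=\psi(\D/\la)$, and let $S_L$ multiply spherical harmonics of degree $k$ by $\psi(k/L)$. These operators commute, and $f-\sum_LS_Lf$ is radial. Put
\[
U(t)=U_{\la,L}(t)=\e^{it\D}P_\la S_L,\qquad \mu=L^2/\la,\qquad B=\la^\alpha L^{m\beta}.
\]
Let $f_{\la,L}$ be the orthogonal projection of $f$ to $\la/2<|\xi|<2\la$ and $L/2<k<2L$, so that $Uf=Uf_{\la,L}$. Let $X_R$ be $L^r_\rho L^p_\omega$ on the shell $R\le|x|<2R$, and let $X_R'$ be the same space with exponents $r',p'$. Since $q,r\ge2$,
\begin{equation}\label{shells}
\|u\|_{L^q_tL^r_\rho L^p_\omega}^2\le\sum_R\|u\|_{L^qX_R}^2 .
\end{equation}

We recall some standard facts; see \cite{DX} for those on the sphere. The $S_L$ are uniformly bounded on $L^p_\omega$ for $1\le p\le\infty$. If $g$ has mean zero and $2\le p<\infty$, then
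\begin{equation}\label{angLP}
\|g\|_{L^p_\omega}^2\lesssim\sum_L\|S_Lg\|_{L^p_\omega}^2 .
\end{equation}
If $g$ has degree at most $2L$, then
\begin{equation}\label{repr}
|g(\omega)|\lesssim L^m\int(1+L|\omega-\omega'|)^{-2n}|g(\omega')|\dd\omega',
\end{equation}
which gives Bernstein's inequality $\|g\|_{p_2}\lesssim L^{m/p_1-m/p_2}\|g\|_{p_1}$ for $p_1\le p_2$. If $\hat f(\sigma\omega)=h(\sigma)Y(\omega)$ with $Y$ a harmonic of degree $k$, and $\nu=k+\frac{n-2}2$, then
\begin{equation}\label{mode}
\e^{it\D}f(\rho\omega)=c_ni^kY(\omega)\rho^{1-n/2}\int_0^\infty\e^{it\sigma}J_\nu(\rho\sigma)h(\sigma)\sigma^{n/2}\dd\sigma .
\end{equation}
Finally, for every $N$ the convolution kernel of $\e^{it\D}P_\la^2$ is bounded by
\begin{equation}\label{ker}
C_N\la^n\langle\la(|t|+|x|)\rangle^{-m/2}\langle\la(|t|-|x|)\rangle^{-N}.
\end{equation}

\begin{lem}\label{bessel}
For $\nu,\rho,\rho'>0$ and $\operatorname{Re}z>0$, the integral
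\[
K(z)=\int_0^\infty\e^{-z\sigma}J_\nu(\rho\sigma)J_\nu(\rho'\sigma)\sigma^{-1/2}\dd\sigma
\]
satisfies $|K(z)|\le\sqrt{2/\pi}\,\nu^{-1}|z|^{-1/2}$.
\end{lem}

\begin{prf}
For $\operatorname{Re}w>0$ define $y(w)$ by $\cosh y=(\rho^2+\rho'^2+w^2)/(2\rho\rho')$. The right side avoids $(-\infty,1]$, so the principal branch $y$ is holomorphic with positive real part. Thus $E(w)=\e^{-\nu y(w)}$ is holomorphic and $|E|\le1$.

For $\zeta>0$ we have the classical formulas (see \cite[\S13.22]{Wa} for the first)
\begin{gather*}
\int_0^\infty\e^{-\zeta\sigma}J_\nu(\rho\sigma)J_\nu(\rho'\sigma)\dd\sigma=\frac{Q_{\nu-1/2}(\cosh y(\zeta))}{\pi\sqrt{\rho\rho'}},\\
Q_{\nu-1/2}(\cosh\eta)=\int_\eta^\infty\frac{\e^{-\nu y}\dd y}{\sqrt{2\cosh y-2\cosh\eta}} .
\end{gather*}
Substituting $y=y(w)$, we see that the first integral equals
\[
-\frac1{\pi\nu}\int_\zeta^\infty\frac{E'(w)\dd w}{\sqrt{w^2-\zeta^2}} .
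\]
Let $z>0$, multiply by $(\pi(\zeta-z))^{-1/2}$ and integrate over $\zeta>z$. Since $E'<0$ on $(0,\infty)$, we may interchange the integrals. This gives
\[
K(z)=-\frac{\pi^{-3/2}}{\nu\sqrt z}\int_z^\infty E'(w)A(w/z)\dd w,
\]
where
\[
A(v)=\int_0^1\frac{\dd\tau}{\sqrt{\tau(1-\tau)(v+1+\tau(v-1))}}
\]
decreases from $A(1)=\pi/\sqrt2$ to $0$. Integrating by parts,
\[
K(z)=\frac{\pi^{-3/2}}{\nu\sqrt z}\Big(E(z)A(1)+\int_1^\infty E(zv)A'(v)\dd v\Big).
\]
Both sides are holomorphic in $\operatorname{Re}z>0$, so the identity holds there. The bracket has modulus at most $2A(1)$.
\end{prf}

\begin{lem}\label{disp}
If $2\le p\le r\le\infty$, then
\[
\|U(t)U(t')^*\|_{X'_{R'}\to X_R}\lesssim(RR')^{\gamma-m\alpha}B^2(\mu|t-t'|)^{-\gamma}.
\]
\end{lem}

\begin{prf}
Take $t'=0$. The exponents are affine in $(\alpha,\beta)$, so by interpolation we need only $(r,p)=(2,2)$, $(\infty,\infty)$ and $(\infty,2)$. The first case is trivial and the second follows from \eqref{ker}. On harmonics of degree $k\sim L$, the operator $\e^{it\D}P_\la^2$ has the radial kernel
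\[
(\rho\rho')^{1-n/2}\int_0^\infty\e^{it\sigma}\psi(\sigma/\la)^2J_\nu(\rho\sigma)J_\nu(\rho'\sigma)\sigma\dd\sigma .
\]
With $\phi(\sigma)=\e^\sigma\sigma^{3/2}\psi(\sigma)^2$, the integral equals
\[
\frac{\la^{3/2}}{2\pi}\int\hat\phi(\tau)K\Big(\frac{1-i\tau}\la-it\Big)\dd\tau .
\]
By Lemma \ref{bessel} this is $O(\la^{3/2}L^{-1}|t|^{-1/2})=O(\la(\mu|t|)^{-1/2})$. Orthogonality in $L^2_\omega$ gives the third case.
\end{prf}

\begin{prop}\label{shell}
If $2\le p\le r$, $p<\infty$ and $\la>L/32$, then
\begin{equation}\label{one}
\|Uf\|_{L^qX_1}\lesssim B(1+\mu)^{-\kappa}\|f\|_2 .
\end{equation}
If $\la\le L/32$, then for all $q,r,p$,
\begin{equation}\label{low}
\|Uf\|_{L^qX_1}\lesssim\la^{b+1}2^{-L/4}\|f\|_2 .
\end{equation}
\end{prop}

\begin{prf}
We begin with \eqref{low}. Let $j_k(y)=y^{1-n/2}J_\nu(y)$. We have $|j_k(y)|\lesssim(y/2)^k/k!$ and $yj_k'=kj_k-yj_{k+1}$. Hence $|j_k|+|yj_k'|\lesssim y2^{-k}$ for $k\ge1$ and $y\le k/4$, which covers $y=\rho\sigma\le4\la$. By Hausdorff--Young and H\"older, the radial factor in \eqref{mode} and its $\rho$ derivative have $L^q_t$ norm $O(2^{-k}\la^{1+n/2-1/q})$ for normalized data. Now use the fundamental theorem of calculus on $1\le\rho\le2$, sum the squares over the harmonics, and apply Bernstein's inequality. This gives the constant $2^{-L/2}L^{m/2}\la^{1+b+n/r}$, and \eqref{low} follows.

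We turn to \eqref{one}. The trace inequality $\rho^m\|g(\rho\,\cdot)\|_{L^2_\omega}^2\le2\|g\|_2\|\nabla g\|_2$ and the inequalities of H\"older and Bernstein give $\|U(t)\|_{L^2\to X_1}\lesssim B$. Also $B\gtrsim1$ and $1+\mu\lesssim\la$. So Lemma \ref{disp} and \eqref{ker} give
\[
\|U(t)U(t')^*\|_{X_1'\to X_1}\lesssim
\begin{cases}B^2\langle\mu(t-t')\rangle^{-\gamma},&|t-t'|\le8,\\ B^2(1+\mu)^{-1}|t-t'|^{-2},&|t-t'|>8.\end{cases}
\]
By $TT^*$ and Young's inequality, \eqref{one} follows unless $\mu\ge1$ and $\gamma=2/q>0$. In that case, if $q>2$, we use Lemma \ref{disp} and the Hardy--Littlewood--Sobolev inequality instead.

There remains the case $\mu\ge1$, $q=2$, $\gamma=1$. Here $m\ge3$ because $p<\infty$, and $(\alpha,\beta)$ lies on the segment from $(\frac1m,\frac1m)$ to $(\frac12,\frac1{2(m-1)})$. At the first end \eqref{one} follows from \eqref{cls}. By H\"older's inequality it suffices to treat the second end, where $r=\infty$. We adapt the argument of Keel and Tao \cite{KT}.

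Give the sphere the measure $L^m\dd\omega$. For measurable $\rho(t)\in[1,2)$ put
\[
V(t)f(\omega)=\la^{-1/2}L^{-m/2}\,U(t/\mu)f(\rho(t)\omega).
\]
We must show that $V:L^2\to L^2_tL^p$ is uniformly bounded. The kernel bounds in the proof of Lemma \ref{disp} give, for $2\le a\le\infty$,
\[
\|V(t)V(t')^*\|_{L^{a'}\to L^a}\lesssim|t-t'|^{-\gamma_a},\qquad\gamma_a=1+(m-1)\Big(\frac1p-\frac1a\Big).
\]
Let $T_j(F,G)=\iint\psi(2^{-j}|t-t'|)\langle V(t')^*F(t'),V(t)^*G(t)\rangle\dd t\dd t'$. Then
\begin{equation}\label{Tj}
|T_j(F,G)|\lesssim2^{j(1-\gamma_a/2-\gamma_c/2)}\|F\|_{L^2L^{a'}}\|G\|_{L^2L^{c'}}
\end{equation}
holds for $a=c$ by Young's inequality. It also holds for $2\le a,c<p$. Indeed, we may assume that $F$ and $G$ are supported in an interval $I$ of length $O(2^j)$. We separate $t$ and $t'$ by Fourier inversion of the cutoff, and use $\|\int_IV(t)^*F(t)\dd t\|_2^2\lesssim|I|^{1-\gamma_a}\|F\|^2_{L^2L^{a'}}$, which holds since $\gamma_a<1$. By interpolation, \eqref{Tj} holds for all $(a,c)$ near $(p,p)$.

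By \cite[Lemma 5.1]{KT} we may write $F=\sum_{k\in\mathbb Z}F_k$, where $F_k(t)$ has support of measure $O(2^k)$, $|F_k(t)|\lesssim2^{-k/p'}x_k(t)$ and $\|x_k(t)\|_{\ell^{p'}}\lesssim\|F(t)\|_{p'}$. Decompose $G$ likewise, with coefficients $y_l(t)$. Put $j'=(m-1)j/2$. Then \eqref{Tj} gives
\[
|T_j(F_k,G_l)|\lesssim2^{(k-j')(1/p-1/a)+(l-j')(1/p-1/c)}\|x_k\|_{L^2}\|y_l\|_{L^2}.
\]
We choose $a,c$ so that the power of $2$ is $2^{-\ep|k-j'|-\ep|l-j'|}$. Since $p'\le2$, the sum over $j,k,l$ is $O(\|F\|_{L^2L^{p'}}\|G\|_{L^2L^{p'}})$, as required.
\end{prf}

\section{General Case with $p<\infty$}

Suppose that $2\le p\le r$, $p<\infty$ and $\delta>0$. Rescaling Proposition \ref{shell} gives
\begin{equation}\label{scaled}
\|U_{\la,L}f\|_{L^qX_R}\lesssim a_L(\la R)\la^b\|f_{\la,L}\|_2,
\end{equation}
where
\[
a_L(N)=\begin{cases}L^{m\beta}N^{-\delta}(1+L^2/N)^{-\kappa},&N>L/32,\\ N2^{-L/4},&N\le L/32.\end{cases}
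\]
The dyadic sum of $a_L(N)$ outside $[L,L^2]$ is $O(L^{s_*})$. On $[L,L^2]$ we have $a_L(N)\sim L^{m\beta-2\kappa}N^{\kappa-\delta}\le L^{s_*}$. Therefore
\begin{equation}\label{sum}
\sum_Na_L(N)\lesssim L^{s_*}\qquad\text{if }\delta\ne\kappa .
\end{equation}
If $\delta=\kappa$, then $\delta=\gamma/2$. Indeed, $\delta=\kappa=1/q$ forces $2/q=m\alpha\ge\gamma\ge2/q$. In this case we need orthogonality between the shells; compare \cite{Guo} for the Schr\"odinger equation.

\begin{lem}\label{orth}
If $2\le p\le r$, $p<\infty$ and $\delta>0$, then
\[
\sum_R\|U_{\la,L}f\|_{L^qX_R}^2\lesssim L^{2s_*}\la^{2b}\|f_{\la,L}\|_2^2 .
\]
\end{lem}

\begin{prf}
We may assume that $\la=1$ and $\delta=\gamma/2=\kappa$, and sum only over $L\le R\le L^2$. Then $s_*=m\beta-\gamma$. Let $T_R$ be $U$ as an operator from $L^2$ to $L^qX_R$. By duality and Schur's test, it suffices to prove
\begin{equation}\label{cross}
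|\langle T_R^*G,T_{R'}^*H\rangle|\lesssim(R/R')^\delta L^{2s_*}\|G\|_{L^{q'}X_R'}\|H\|_{L^{q'}X_{R'}'}
\end{equation}
for $R\le R'$. By \eqref{scaled} we may assume $R\le R'/8$.

For integers $l\ge0$ let
\[
E_l(\tau)=\{y:\ R'\le|y|<2R',\ \ lR\le\big||\tau|-|y|\big|<(l+1)R\}.
\]
With $M=L^{2s_*}R^{\gamma-m\alpha}R'^{-m\alpha}$, we claim that
\[
\|U(t)U(t')^*1_{E_l(t-t')}\|_{X'_{R'}\to X_R}\lesssim\langle l\rangle^{-2}M .
\]
For $l\le3$ the set is empty unless $|t-t'|\ge R'/2$, and Lemma \ref{disp} applies. For $l\ge4$ the kernel \eqref{ker} is $O(R'^{-m/2}(lR)^{-N})$ between the two sets. The norm is then $O(R'^{-m\alpha}R^{(n+1)/r}(lR)^{-N})$ by H\"older's inequality, which suffices since $R\ge L$.

Put $h_l(t,t')=\|1_{E_l(t-t')}H(t')\|_{X'_{R'}}$. A given $y$ belongs to $E_l(\tau)$ for a set of $\tau$ of measure at most $4R$. Since $q\ge r'$, Minkowski's inequality gives $\|h_l(\cdot,t')\|_{L^q}\lesssim R^{1/q}\|H(t')\|$. Moreover $h_l=0$ unless $t-t'$ lies in a set $I_l$ of measure $O(R')$. By H\"older and Minkowski again,
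\begin{align*}
\iint\|G(t)\|h_l(t,t')\dd t\dd t'&\lesssim R^{1/q}\int\|H(t')\|\,\|G\|_{L^{q'}(t'+I_l)X_R'}\dd t'\\
&\lesssim(RR')^{1/q}\|G\|_{L^{q'}X_R'}\|H\|_{L^{q'}X'_{R'}} .
\end{align*}
As $M(RR')^{1/q}=L^{2s_*}(R/R')^\delta$, summing over $l$ proves \eqref{cross}.
\end{prf}

\begin{prop}\label{finite}
Assume (I). Then \eqref{E} holds if $p<\infty$ and $s\ge s_*$, and also if $p=\infty$ and $s>s_*$.
\end{prop}

\begin{prf}
Theorem \ref{known} handles the radial part of $f$. Let $f_L$ be the projection of $f$ to the degrees $L/2<k<2L$. We show that for $2\le p<\infty$,
\begin{equation}\label{block}
\|\e^{it\D}S_Lf\|_{L^q_tL^r_\rho L^p_\omega}\lesssim L^{s_*}\|f_L\|_{\Hs^b}.
\end{equation}
By \eqref{angLP} this proves the result for $2\le p<\infty$, and hence for $p<2$. Since $s_*$ is continuous in $1/p$, Bernstein's inequality and \eqref{block} with $p$ large give the case $p=\infty$, $s>s_*$.

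For $p\ge r$ we have $s_*=m(\beta-\alpha)+\max(0,2/q-m\alpha)$. So by Bernstein's inequality we may assume $p\le r$ in \eqref{block}. The case $(q,r)=(\infty,2)$ is then conservation of energy. Let $\delta>0$.

\emph{Case 1: $\delta\ne\kappa$.} By \eqref{shells} and \eqref{scaled}, the square of the left side of \eqref{block} is
\[
\lesssim\sum_R\Big(\sum_\la a_L(\la R)\la^b\|f_{\la,L}\|_2\Big)^2 .
\]
Young's inequality and \eqref{sum} finish this case.

\emph{Case 2: $\delta=\kappa$ and $r<\infty$.} We combine Lemma \ref{orth} and \eqref{shells} with
\[
\|g\|_{L^r_\rho L^p_\omega}\lesssim\Big\|\Big(\sum_\la|P_\la g|^2\Big)^{1/2}\Big\|_{L^r_\rho L^p_\omega}\le\Big(\sum_\la\|P_\la g\|_{L^r_\rho L^p_\omega}^2\Big)^{1/2}.
\]
For $p<r$ the first inequality follows by the argument of C\'ordoba \cite{Co}. The $p$th power of the norm is comparable to the supremum of $\int|g|^pw$ over radial $w\ge0$ of norm $1$ in $L^{(r/p)'}(\R^n)$. With $\mathcal M$ the maximal operator, $(\mathcal Mw^{1+\ep})^{1/(1+\ep)}\ge w$ is a radial $A_1$ weight of comparable norm, and the weighted Littlewood--Paley inequality \cite{Ku} applies.

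\emph{Case 3: $\delta=\kappa$ and $r=\infty$.} If $m\ge2$, then $\delta=\gamma/2$ and $\beta<1/2$ would give $1/q>m/4\ge1/2$. So $n=2$, $q=4$ and $s_*=\beta-1/2$. By Bernstein's inequality we may take $p=2$. By \eqref{mode} and Minkowski's inequality, it suffices to show that for $k\ge1$ and measurable $\rho(t)>0$,
\[
\Big\|\int_0^\infty\e^{it\sigma-\ep\sigma}J_k(\rho(t)\sigma)\sigma^{-1/4}h(\sigma)\dd\sigma\Big\|_{L^4_t}\lesssim k^{-1/2}\|h\|_2
\]
uniformly in $\ep>0$. By Lemma \ref{bessel} the $TT^*$ kernel is $O(k^{-1}|t-t'|^{-1/2})$, and the Hardy--Littlewood--Sobolev inequality gives the bound.
\end{prf}

\section{Endpoint Case with $p=\infty$}

In this section $p=\infty$ and $s=s_*=m/2-\delta-\min(\delta,1/q)$. We assume (I) and exclude (a), (b) and (c). If $r=\infty$, then $s_*=0$ and Theorem \ref{known} applies. So let $2<r<\infty$. We may again discard the radial part of $f$. Put
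\[
F_{\la,L}(t,\rho)=\sup_\omega|U_{\la,L}(t)f(\rho\omega)|,\qquad c_{\la,L}=\la^bL^{s_*}\|f_{\la,L}\|_2 .
\]
Write $\|\cdot\|_{q,r}$ for the $L^q_tL^r_\rho$ norm, and $\|\cdot\|_{q,r;R}$ for its restriction to $R\le\rho<2R$. It suffices to prove
\begin{equation}\label{goal}
\Big\|\sum_{\la,L}F_{\la,L}\Big\|_{q,r}\lesssim\|c\|_{\ell^2}.
\end{equation}
In place of \eqref{angLP} we use $\|\sum_iF_i\|_{q,r}^2\le\sum_{i,j}\|F_iF_j\|_{q/2,r/2}$. For two pairs $(\la_i,L_i)$ we abbreviate $F_i$, $c_i$, $f_i$, $\mu_i$, and we put $[x]=\max(x,1/x)$.

If $N=\la R\le L/32$, then \eqref{low} gives $\|F_{\la,L}\|_{q,r;R}\lesssim N2^{-L/4}c_{\la,L}$. Taking the $\ell^2$ norm in $R$ and then summing in $N$ and $L$, we see that these pieces are acceptable. From now on we keep only those with $\la R>L/32$. For them, \eqref{one} with $p=r=\tilde r$ and Bernstein's inequality give
\begin{equation}\label{F}
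\|F_{\la,L}\|_{\tilde q,\tilde r;1}\lesssim L^{m/2}\la^{\tilde\alpha}(1+\mu)^{-\min(1/\tilde q,\,m\tilde\alpha/2)}\|f_{\la,L}\|_2
\end{equation}
whenever $2\le\tilde q\le\infty$ and $2\le\tilde r<\infty$, where $\tilde\alpha=1/2-1/\tilde r$.

\begin{prop}\label{off}
If $2/q\ne m\alpha$, then \eqref{goal} holds.
\end{prop}

\begin{prf}
If $2/q<m\alpha$, write $\la R=NL$ with $N>1/32$, and put $w_N=N^{1/q-\delta}$. If $2/q>m\alpha$, write $\la R=NL^2$, and put $w_N=N^{-\delta}(1+1/N)^{-m\alpha/2}$. In both cases $\sum_Nw_N<\infty$.

Take two pieces with the same $R$ and $N$, and rescale to $R=1$. Apply \eqref{F} with $\tilde q=q$, taking $\tilde\alpha=\alpha+\ep$ for the lower frequency and $\tilde\alpha=\alpha-\ep$ for the higher one. H\"older's inequality gives
\[
\|F_1F_2\|_{q/2,r/2;R}\lesssim w_N^2[\la_1/\la_2]^{-\ep}c_1c_2 .
\]
So the sum of the pieces with given $R$ and $N$ has norm at most $Cw_N$ times the $\ell^2$ norm of their coefficients. For fixed $N$, each pair $(\la,L)$ occurs for only one $R$. We take the $\ell^2$ norm in $R$ and then sum in $N$.
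\end{prf}

It remains to treat the sharp line $2/q=m\alpha$, with $2<q,r<\infty$. Put
\[
\mathcal N(\tilde q,\tilde r)=L^{m/2}\la^{\tilde\alpha}\mu^{-1/\tilde q}\|f_{\la,L}\|_2,\qquad d=\frac L{\la R}.
\]
Then $\mathcal N(q,r)=c_{\la,L}$. By \eqref{F}, the bound
\begin{equation}\label{N}
\|F_{\la,L}\|_{\tilde q,\tilde r;1}\lesssim\mathcal N(\tilde q,\tilde r)
\end{equation}
holds for all admissible $(\tilde q,\tilde r,n)$ with $\tilde r<\infty$. The next two lemmas, in which $R=1$, go beyond the admissible range.

\begin{lem}\label{wolff}
Let $n\ge3$ and $\max(\frac{2(n+3)}{n+1},\frac6m)<q_0<\frac{2(n+1)}m$. Then \eqref{N} holds for $\tilde q=\tilde r=q_0$.
\end{lem}

\begin{prf}
Let $u=Uf$, and let $\omega(t,\rho)$ be a measurable maximum point of $|u(t,\rho\,\cdot)|$. Put
\[
W(t,\rho\omega)=1_{[1,2)}(\rho)(1+L|\omega-\omega(t,\rho)|)^{-2n}.
\]
By \eqref{repr} and Jensen's inequality,
\begin{equation}\label{FW}
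\|F_{\la,L}\|_{q_0,q_0;1}^2\lesssim L^{2m/q_0}\|u^2\|_{L^{q_0/2}(W\dd x\dd t)} .
\end{equation}

The integral of $W(t,\cdot)$ over any flat $m$-dimensional disc of radius $h$ is $O(hL^{1-m})$. To see this, use polar coordinates in the hyperplane of the disc, centered at its point nearest to the origin. Each coordinate $(m-1)$-sphere lies in a single sphere $|x|=\rho$. On it $W\lesssim(1+L|x-y|)^{-2n}$ for some point $y$, so it contributes $O(L^{1-m})$. The radii that meet the disc fill an interval of length at most $2h$. Consequently, the average of $W(t,\cdot)$ over any cylinder of radius $(\la\theta)^{-1}$ is
\begin{equation}\label{dens}
\lesssim\min(1,\theta/d)^{m-1}.
\end{equation}

As in \cite{TVV}, a Whitney decomposition of the pairs of directions gives $u^2=\sum_\theta\sum_{\Theta\sim\Theta'}u_\Theta u_{\Theta'}$. Here $\theta\lesssim1$ is dyadic, and $\Theta,\Theta'\subset\Sp^m$ have diameter $O(\theta)$ and distance $\sim\theta$. The wave $u_\Theta$ is the part of $u$ with $\xi/|\xi|\in\Theta$. For each $\theta$ the sets have bounded overlap and $O(1)$ partners. Wolff's bilinear theorem \cite{Wo}, in its rescaled form (see \cite{T01}), states that for $q_0>\frac{2(n+3)}{n+1}$,
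\[
\|u_\Theta u_{\Theta'}\|_{L^{q_0/2}_{t,x}}\lesssim\la(\la\theta)^{m-2(n+1)/q_0}\|u_\Theta(0)\|_2\|u_{\Theta'}(0)\|_2 .
\]
At each time, $g=u_\Theta u_{\Theta'}$ has Fourier support in a cylinder of length $O(\la)$ and radius $O(\la\theta)$. Hence $|g|^{q_0/2}\lesssim|g|^{q_0/2}*|\Phi|$, where $\Phi$ is an $L^1$-normalized Schwartz function adapted to the dual cylinder. The function $W*|\Phi(-\cdot)|$ obeys the bound \eqref{dens}. By Cauchy--Schwarz in $\Theta$, the right side of \eqref{FW} is therefore
\[
\lesssim L^{2m/q_0}\la\sum_\theta\min(1,\theta/d)^{2(m-1)/q_0}(\la\theta)^{m-2(n+1)/q_0}\|f_{\la,L}\|_2^2 .
\]
The power of $\theta$ is $m-6/q_0>0$ for $\theta\le d$, and it is negative for $\theta\ge d$. So the expression is $O(\la L^{m-4/q_0}\|f_{\la,L}\|_2^2)=O(\mathcal N(q_0,q_0)^2)$.
\end{prf}

\begin{lem}\label{plane}
Let $n=2$, $d_2\le1/8$ and $d_1\le d_2/100$. Then
\[
\|F_1F_2\|_{2,2;1}\lesssim(d_1/d_2)^{1/2}\mathcal N_1(4,4)\mathcal N_2(4,4).
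\]
\end{lem}

\begin{prf}
The right side equals $(L_1L_2)^{1/2}d_2^{-1}\|f_1\|_2\|f_2\|_2$. Let $L_i/2<\nu_i<2L_i$, let $h_i$ be supported in $[\la_i/2,2\la_i]$, and put
\[
k_i(\sigma,\rho)=\sigma^{1/2}J_{\nu_i}(\rho\sigma),\qquad v_i(t,\rho)=\int\e^{it\sigma}k_i(\sigma,\rho)h_i(\sigma)\dd\sigma .
\]
By Bernstein's inequality and \eqref{mode}, it suffices to show that $\|v_1v_2\|_{2,2;1}\lesssim d_2^{-1}\|h_1\|_2\|h_2\|_2$. By Plancherel in $t$, this follows if for each $\tau$ the kernel $k_1(\sigma,\rho)k_2(\tau-\sigma,\rho)$ maps $L^2_\sigma(I)$ to $L^2_\rho([1,2])$ with norm $O(d_2^{-1})$. Here $I$ is the interval on which $\sigma_1=\sigma$ and $\sigma_2=\tau-\sigma$ satisfy $\sigma_i\in[\la_i/2,2\la_i]$. Note that $|I|\le2\min(\la_1,\la_2)$.

Uniformly for $y\ge2\nu\ge2$ we have (\cite{BC}; see also \cite[Section 2]{Guo})
\[
J_\nu(y)=\sqrt{2/\pi}\,(y^2-\nu^2)^{-1/4}\cos\phi_\nu(y)+O(y^{-1}),\qquad\phi_\nu'(y)=\sqrt{1-\nu^2/y^2}.
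\]
The ratios $z_i=\nu_i/\sigma_i$ satisfy $z_2\sim d_2$, $z_2\le1/2$ and $z_1\le z_2/6$, so this formula applies. The error in $k_i$ is $O(\la_i^{-1/2})$ and contributes an operator of Hilbert--Schmidt norm $O(1)$.

The four main terms have amplitude $c\prod_i(\rho^2-z_i^2)^{-1/4}$ and phases $\Psi=\pm\phi_{\nu_1}(\rho\sigma_1)\pm\phi_{\nu_2}(\rho\sigma_2)$. With $g_i=(1-z_i^2/\rho^2)^{-1/2}$, the derivative $\partial_\sigma\partial_\rho\Psi$ equals $g_1+g_2$ or $g_2-g_1$, up to sign. On $3/4\le\rho\le3$ these are positive and comparable to $1$ and $d_2^2$ respectively, and their $\rho$ derivatives obey the same upper bounds. Insert a smooth cutoff in $\rho$ and integrate by parts twice. The $T^*T$ kernel is then $O(\langle d_2^2(\sigma-\sigma')\rangle^{-2})$, and Schur's test gives the claim.
\end{prf}

\begin{prop}\label{on}
If $2/q=m\alpha$ and $2<q,r<\infty$, then \eqref{goal} holds.
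\end{prop}

\begin{prf}
For $n\ge3$ let $\mathcal I=(0,32)$. For $n=2$ we treat $\mathcal I=(0,1/8]$ and $\mathcal I=(1/8,32)$ separately. We claim that for some $\ep>0$,
\begin{equation}\label{gain}
\|F_1F_2\|_{q/2,r/2;R}\lesssim\big([\la_1/\la_2][L_1/L_2]\big)^{-\ep}c_1c_2\qquad\text{if }d_1,d_2\in\mathcal I .
\end{equation}
By scaling we take $R=1$. The value of $\ep$ may change from line to line.

Let $n\ge3$. By H\"older's inequality, \eqref{N} holds on a convex set of points $(1/\tilde q,1/\tilde r)$. This set contains the admissible half of a disc about $(1/q,1/r)$. By Lemma \ref{wolff} it also contains a point on the other side of the sharp line. So it contains a neighborhood of $(1/q,1/r)$. Perturbing the exponents of $F_1$ and $F_2$ in opposite directions gives the gain $([\la_1/\la_2][\mu_1/\mu_2])^{-\ep}$. This implies \eqref{gain}, since $L^2=\la\mu$.

Let $n=2$. Opposite perturbations along the sharp line give the gain $[\la_1d_1^{-2}/\la_2d_2^{-2}]^{-\ep}$, because $\la^2/\mu=\la d^{-2}$. We also have the gain $[d_1/d_2]^{-\ep}$. This is trivial if $d_1\sim d_2$. Otherwise Lemma \ref{plane} applies, after exchanging the indices if necessary. The point $(1/q,1/r)$ lies strictly between $(1/4,1/4)$ and an admissible point with $\tilde r<\infty$, so H\"older's inequality and \eqref{N} give the gain. The geometric mean of the two bounds proves \eqref{gain}.

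Now let $G_{\la,L}$ be the restriction of $F_{\la,L}$ to the shells with $d\in\mathcal I$. By Lemma \ref{orth} with $p=r$ and Bernstein's inequality, $\sum_R\|F_{\la,L}\|_{q,r;R}^2\lesssim c_{\la,L}^2$. With $a=\min(q,r)/2>1$ we obtain
\begin{align*}
\|G_1G_2\|_{q/2,r/2}^a&\le\sum_R\|G_1G_2\|_{q/2,r/2;R}^a\\
&\le\sup_R\|G_1G_2\|_{q/2,r/2;R}^{a-1}\sum_R\|F_1\|_{q,r;R}\|F_2\|_{q,r;R}\\
&\lesssim\big([\la_1/\la_2][L_1/L_2]\big)^{-\ep(a-1)}(c_1c_2)^a .
\end{align*}
Schur's test gives $\|\sum G_{\la,L}\|_{q,r}\lesssim\|c\|_{\ell^2}$.
\end{prf}

Propositions \ref{finite}, \ref{off} and \ref{on} prove the sufficiency in Theorem \ref{main}.

\section{Necessary Conditions}

Fix a nonzero function $0\le\varphi\in C_c^\infty((1,2)\times\{|\xi'|<1\})$, where $\xi=(\xi_1,\xi')$.

\begin{prop}\label{nec1}
If \eqref{E} holds, then so do (I) and (II).
\end{prop}

\begin{prf}
For radial $f$, \eqref{E} reduces to \eqref{cls}, and the necessity of (I) is known. Indeed, if $\hat f\ge0$ is a radial bump, then $|\e^{it\D}f|\gtrsim t^{-m/2}$ for $\big||x|-t\big|\le c$ and $t$ large. So $t^{-m\alpha}$ must lie in $L^q(1,\infty)$. The pair $(\infty,\infty)$ is excluded because radial functions in $\Hs^{n/2}$ need not be bounded.

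To prove (II), first let $p\ge2$. We use Knapp examples that pass at distance $L$ from the origin. Fix an integer $N\ge|s|$ and a large constant $C_0$. For $C_0/L\le\theta\le1$ put
\[
\hat g(\xi)=\e^{-iL\xi_2}\varphi(\xi_1,\xi'/\theta),\qquad f=L^{-N}\Omega_{12}^Ng .
\]
Each $\Omega_{ij}$ applied to $\hat g$ costs $O(L)$. Hence
\[
\|\Lambda^sf\|_{\Hs^b}\lesssim L^{-N}\|\Lambda^{s+N}g\|_2\lesssim L^s\theta^{m/2}.
\]
On its support, $\hat f=\e^{-iL\xi_2}\big((-i\xi_1)^N\varphi(\xi_1,\xi'/\theta)+O(C_0^{-1})\big)$. So for small $c$ and $c\theta^{-2}/2\le t\le c\theta^{-2}$ we have $|\e^{it\D}f|\gtrsim\theta^m$ on
\[
Q_t=\{x:\ |x_1+t|\le c,\ |x'-(L,0,\dots,0)|\le c/\theta\}.
\]

Suppose that on $Q_t$ the radius $|x|\sim R$ ranges over an interval of length $O(w)$, that each spherical slice of $Q_t$ has $\omega$-measure $O(a)$, and that $R^mwa\sim|Q_t|$. Then H\"older's inequality gives $\|1_{Q_t}\|_{L^r_\rho L^p_\omega}\gtrsim(R^mw)^{1/r}a^{1/p}$, and \eqref{E} implies
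\[
L^s\gtrsim\theta^{m/2-2/q}(R^mw)^{1/r}a^{1/p}.
\]
We make three choices and let $L\to\infty$:
\[
\begin{array}{c|ccc|l}
\theta&R&w&a&\text{conclusion}\\ \hline
C_0/L&L^2&1&L^{-m}&s\ge m\beta-2\delta\\
1&L&1&L^{-m}&s\ge m\beta-\delta-1/q\\
L^{-1/2}&L&L^{1/2}&L^{-(m+1)/2}&s\ge m\beta-\delta-\gamma/2
\end{array}
\]
In the last row $x_2\sim|x|$, so a slice is a Lipschitz graph over $(x_1,x_3,\dots,x_n)$ and has area $O(L^{(m-1)/2})$. Together the three rows give $s\ge s_*$.

Now let $p<2$. For each $k$ there is a harmonic $Y\ne0$ of degree $k$ with $\|Y\|_1\gtrsim\|Y\|_2$. This follows from Khintchine's inequality, since $\sum_l|Y_l|^2$ is constant for an orthonormal basis $\{Y_l\}$. Thus \eqref{E} implies the same estimate with $p=2$ for $\hat f=h(\sigma)Y(\omega)$. By \eqref{mode} this is a statement about $h$ and $k$ alone. By orthogonality and Minkowski's inequality it extends to all $f$, and so $s\ge s_*$.
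\end{prf}

\begin{prop}\label{nec2}
Let $p=\infty$ and $s=s_*$. Then \eqref{E} fails in the cases (a), (b) and (c).
\end{prop}

\begin{prf}
(a) If $n\ge3$, then $q=2$ and $s_*=0$, and Theorem \ref{known} applies. Let $n=2$ and $q\le4$, so that $s_*=2/q-1/2\ge0$ and $b=1-1/q$. Put
\[
\hat f(\xi)=\sum_{j=1}^N2^{-3j}\varphi(4^{-j}\xi_1,2^{-j}\xi_2).
\]
The terms are supported in disjoint annuli. The $j$th has $\|\Lambda^{s_*}\cdot\|_{\Hs^b}$ norm $O(2^{j(-3/2+2b+s_*)})=O(1)$. So the right side of \eqref{E} is $O(N^{1/2})$. But $0\le|\xi|-\xi_1\le1/2$ on the support, so $\operatorname{Re}\e^{it\D}f(-t,0)\gtrsim N$ for $0\le t\le1$.

(b) Here $s_*=m/2$ and $b=0$. Taking $t=0$ and $f=h(\rho)g(\omega)$, we would obtain $H^{m/2}(\Sp^m)\subset L^\infty$, which is false.

(c) Here $s=m/r=m/2-1$. Suppose that \eqref{E} holds. We pass to a parabolic limit and then test along a Brownian path, an idea due to Montgomery-Smith \cite{MS} and used in this form in \cite{GLNY}.

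Let $\hat f$ be supported in $1\le|\xi|\le2$, and let $u=\e^{it\D}f$. Then $u(t)=u(t)*\Phi$ for a fixed Schwartz function $\Phi$, and $\int|\Phi(x-\rho\omega)|\dd\omega\lesssim|x|^{-m}$ for all $\rho$. By Jensen's inequality, $|x|^{m/r}|u(t,x)|\lesssim\|u(t)\|_{L^r_\rho L^\infty_\omega}$. Hence
\begin{equation}\label{wt}
\||x|^su\|_{L^2_tL^\infty_x}\lesssim\|\Lambda^sf\|_2 .
\end{equation}

Let $\omega(z)=(\sqrt{1-|z|^2},z)$ for $z\in\R^m$, $|z|<1$. Given $g\in C_c^\infty((1,2)\times\R^m)$ and small $\ep$, define $f$ by
\[
\hat f(\sigma\omega(\ep\eta))=\ep^{-m}\sigma^{-m/2}g(\sigma,\eta),
\]
with $\hat f=0$ elsewhere. Computing the Sobolev norm in this chart gives $\|\Lambda^sf\|_2\lesssim\ep^{-m/2-s}\|g\|_{L^2_\sigma H^s_\eta}$, with a constant independent of $g$.

Let $Z:[1,2]\to\R^m$ be continuous. For $1\le\tau\le2$ we evaluate $u$ at $t=1/(\ep^2\tau)$ and $x=-t\omega(\ep Z(\tau))$. As $\ep\to0$, the phase satisfies
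\[
t|\xi|+x\cdot\xi=\tfrac12\sigma t\,|\omega(\ep\eta)-\omega(\ep Z(\tau))|^2\longrightarrow\frac{\sigma|\eta-Z(\tau)|^2}{2\tau}
\]
uniformly. The weight and the change of time variable in \eqref{wt} produce the factor $\ep^{-2s-1}=\ep^{-m/2-s}$. So we may pass to the limit. Let $\tilde g$ be the Fourier transform of $g$ in $\eta$. By the formula for the Schr\"odinger kernel, the limit reads
\[
\Big\|\iint\e^{iZ(\tau)\cdot\zeta-i\tau|\zeta|^2/2\sigma}\tilde g(\sigma,\zeta)\dd\zeta\dd\sigma\Big\|_{L^2_\tau([1,2])}\lesssim\|g\|_{L^2_\sigma H^s_\eta}.
\]
Integrating in $\tau$ and using duality, we get, uniformly in $Z$,
\[
\int_1^2\!\!\int_{\R^m}\Big|\int_1^2\e^{iZ(\tau)\cdot\zeta-i\tau|\zeta|^2/2\sigma}\dd\tau\Big|^2\langle\zeta\rangle^{2-m}\dd\zeta\dd\sigma\le C .
\]
Now let $Z$ be a Brownian motion. The expectation of the squared modulus is
\[
2\operatorname{Re}\int_0^1(1-v)\e^{-v|\zeta|^2(1+i/\sigma)/2}\dd v=\frac4{(1+\sigma^{-2})|\zeta|^2}+O(|\zeta|^{-4}).
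\]
Since $\int_{|\zeta|>1}|\zeta|^{-m}\dd\zeta=\infty$, this is a contradiction.
\end{prf}

Propositions \ref{nec1} and \ref{nec2} complete the proof of Theorem \ref{main}.

\begin{thebibliography}{99}\small
\bibitem{BC} J. A. Barcel\'o and A. C\'ordoba, Band-limited functions: $L^p$-convergence, Trans. Amer. Math. Soc. 313 (1989).
\bibitem{CGL} Y. Cho, Z. Guo and S. Lee, A Sobolev estimate for the adjoint restriction operator, Math. Ann. 362 (2015); arXiv:1307.3298.
\bibitem{CL} Y. Cho and S. Lee, Strichartz estimates in spherical coordinates, Indiana Univ. Math. J. 62 (2013); arXiv:1202.3543.
\bibitem{Co} A. C\'ordoba, Singular integrals and maximal functions: the disk multiplier revisited, Adv. Math. 290 (2016).
\bibitem{DX} F. Dai and Y. Xu, \emph{Approximation Theory and Harmonic Analysis on Spheres and Balls}, Springer, 2013.
\bibitem{FW} D. Fang and C. Wang, Some remarks on Strichartz estimates for homogeneous wave equation, Nonlinear Anal. 65 (2006); arXiv:math/0502505.
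\bibitem{FW2} D. Fang and C. Wang, Weighted Strichartz estimates with angular regularity and their applications, Forum Math. 23 (2011); arXiv:0802.0058.
\bibitem{GV} J. Ginibre and G. Velo, Generalized Strichartz inequalities for the wave equation, J. Funct. Anal. 133 (1995).
\bibitem{Guo} Z. Guo, Sharp spherically averaged Strichartz estimates for the Schr\"odinger equation, Nonlinearity 29 (2016); arXiv:1406.2525.
\bibitem{GLNY} Z. Guo, J. Li, K. Nakanishi and L. Yan, On the boundary Strichartz estimates for wave and Schr\"odinger equations, J. Differential Equations 265 (2018); arXiv:1805.01180.
\bibitem{JWY} J.-C. Jiang, C. Wang and X. Yu, Generalized and weighted Strichartz estimates, Commun. Pure Appl. Anal. 11 (2012); arXiv:1008.5397.
\bibitem{KT} M. Keel and T. Tao, Endpoint Strichartz estimates, Amer. J. Math. 120 (1998).
\bibitem{KM} S. Klainerman and M. Machedon, Space-time estimates for null forms and the local existence theorem, Comm. Pure Appl. Math. 46 (1993).
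\bibitem{Ku} D. Kurtz, Littlewood--Paley and multiplier theorems on weighted $L^p$ spaces, Trans. Amer. Math. Soc. 259 (1980).
\bibitem{MNNO} S. Machihara, M. Nakamura, K. Nakanishi and T. Ozawa, Endpoint Strichartz estimates and global solutions for the nonlinear Dirac equation, J. Funct. Anal. 219 (2005).
\bibitem{MS} S. Montgomery-Smith, Time decay for the bounded mean oscillation of solutions of the Schr\"odinger and wave equations, Duke Math. J. 91 (1998).
\bibitem{SSW} H. Smith, C. Sogge and C. Wang, Strichartz estimates for Dirichlet-wave equations in two dimensions with applications, Trans. Amer. Math. Soc. 364 (2012).
\bibitem{St} J. Sterbenz, Angular regularity and Strichartz estimates for the wave equation, with an appendix by I. Rodnianski, Int. Math. Res. Not. (2005); arXiv:math/0402192.
\bibitem{T00} T. Tao, Spherically averaged endpoint Strichartz estimates for the two-dimensional Schr\"odinger equation, Comm. Partial Differential Equations 25 (2000).
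\bibitem{T01} T. Tao, Endpoint bilinear restriction theorems for the cone, and some sharp null form estimates, Math. Z. 238 (2001).
\bibitem{TVV} T. Tao, A. Vargas and L. Vega, A bilinear approach to the restriction and Kakeya conjectures, J. Amer. Math. Soc. 11 (1998).
\bibitem{Wa} G. N. Watson, \emph{A Treatise on the Theory of Bessel Functions}, 2nd ed., Cambridge University Press, 1944.
\bibitem{Wo} T. Wolff, A sharp bilinear cone restriction estimate, Ann. of Math. 153 (2001).
\end{thebibliography}

\end{document}
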